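\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hT}{\widehat T}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Finite simple automorphism groups\\ of polytopes of every symmetry type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that, for each finite symmetry type $T$ of rank $n\ge3$, every finite simple group of sufficiently large rank is the automorphism group of a finite abstract $n$-polytope of type $T$. The polytope can be made self-dual in any way that $T$ allows, or not self-dual. For $n\ge7$ we deduce which families of finite simple groups eventually occur in every symmetry type.
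\end{abstract}

\section{Introduction}

Our main purpose is to prove Theorem~\ref{main}, by which an abstract polytope can be given any symmetry type and, at the same time, any finite simple automorphism group of sufficiently large rank. The question comes from the theory of maps, so we first recall what is known there, and then describe its counterpart in higher dimensions.

The automorphism groups of regular maps are those generated by three involutions, two of which commute. In answer to a question of Mazurov, the finite simple groups of this kind were determined by Nuzhin and others (see~\cite{Jones} for the history and the corrected list). Leemans and Liebeck~\cite{LL} treated chiral maps, and Jones~\cite{Jones} extended the classification to all $14$ of the Graver--Watkins classes~\cite{GW} of edge-transitive maps. Whichever class is chosen, the simple groups missing from it have small rank. Here the {\em rank\/} of a non-abelian finite simple group means its degree if it is alternating, its Lie rank if it is of Lie type, and $0$ if it is sporadic.

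In higher dimensions, maps are replaced with abstract polytopes~\cite{MS}. The Coxeter group
\[W=W_n=\langle r_0,\ldots,r_{n-1}\mid r_i^2=1,\ (r_ir_j)^2=1\ \hbox{ for }|i-j|\ge2\rangle\]
acts transitively on the flags of any $n$-polytope $\mathcal P$, and hence on the set of orbits of ${\rm Aut}\,\mathcal P$ on flags. This last $W$-set is the {\em symmetry type\/} of $\mathcal P$~\cite{CDHT}. Accordingly, we call any finite transitive $W$-set $T$ a {\em symmetry type of rank\/} $n$; these are also known as finite connected premaniplexes. The type with one point corresponds to regular polytopes, and the Graver--Watkins classes are particular types of rank $3$. A {\em polarity\/} of $T$ is a permutation $t\mapsto t^*$ with $t^{**}=t$ and $(tr_i)^*=t^*r_{n-1-i}$ for all $t$ and $i$. If $\mathcal P$ is self-dual, its dualities all induce the same polarity of its symmetry type (see~\cite{HOPR} for maps).

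Schulte and Weiss~\cite[Problems 31 and 32]{SW} asked for regular, chiral or other polytopes with simple automorphism groups. Beyond rank $3$, the published answers concern particular types and particular families of groups. For instance, large alternating groups occur for regular polytopes~\cite{FL} and for chiral polytopes~\cite{CHO} of any given rank $n\ge5$, and orthogonal groups in characteristic $2$ occur for regular polytopes of high rank~\cite{BFL}.

For other types, even the existence of polytopes, with no condition on the group, is a well-known problem~\cite{CP,HS}. Pellicer~\cite{Pel} constructed chiral polytopes of every rank. Of the $2^n-1$ types with two points, all are realised by maniplexes~\cite{PPT}, at least $n^2-n+1$ by finite polytopes~\cite{Moc}, and all by infinite polytopes~\cite{PT}. Lek\v se~\cite{Lek} has considered general types for maniplexes of ranks $3$ and $4$. We will prove the following.

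\begin{thm}\label{main}
For each symmetry type $T$ of rank $n\ge3$ there is a constant $c(T)$ such that every non-abelian finite simple group $G$ of rank at least $c(T)$ has the following properties.
\vskip2pt
{\rm(a)} $G$ is the automorphism group of a finite $n$-polytope of symmetry type $T$ which is not self-dual.
\vskip2pt
{\rm(b)} For each polarity of $T$, $G$ is the automorphism group of a finite self-dual $n$-polytope of symmetry type $T$ whose dualities induce that polarity.
\end{thm}

This covers the alternating groups and all the families of classical groups, over all finite fields. In particular, every symmetry type of rank $n\ge 3$ is realised by finite polytopes, and each of the $2^n-1$ classes of two-orbit $n$-polytopes admits every simple group of large rank.

In contrast with the situation for edge-transitive maps, the exceptions cannot be confined to a fixed range of ranks, even when $n$ is fixed. In fact for $n\ge7$ the hypothesis of large rank is exactly what is needed:

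\begin{thm}\label{iff}
Let $n\ge7$, and let $\mathbb S$ be a set of pairwise non-isomorphic non-abelian finite simple groups. The following are equivalent.
\vskip2pt
{\rm(a)} For each symmetry type $T$ of rank $n$, all but finitely many members of $\mathbb S$ are automorphism groups of polytopes of type $T$.
\vskip2pt
{\rm(b)} For each $c$, only finitely many members of $\mathbb S$ have rank at most $c$.
\end{thm}

We do not estimate $c(T)$, nor do we list the exceptions for any given $T$.

After some preliminaries in \S\S\ref{alg}--\ref{groups}, we prove Theorem~\ref{main} by building a fixed finite $W$-set covering $T$ and spreading the natural module of $G$ over its points. This $W$-set is assembled in \S\ref{constr} from pieces with separate tasks: one forces generation, one certifies that we have a polytope, and one destroys unwanted symmetries. All three tasks are checked in \S\ref{proof}, and Theorem~\ref{iff} is proved in \S\ref{bounded}.

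Several ideas are borrowed. Joining coset diagrams goes back to Higman and Conder~\cite{Con}, and its use for matrix groups to Lucchini, Tamburini and Wilson~\cite{LTW}. Lemma~\ref{cover} combines the inductive covers of Monson and Schulte~\cite{MoS}, a variant of Danzer's construction~\cite{Dan}, and the use of retractions as in~\cite{Min}. Hyperbolic group theory is also used, in~\cite{PT}, to construct infinite two-orbit polytopes.

\section{Algebraic polytope theory}\label{alg}

The group $W$ acts on the right, and isometries are composed from left to right. For $I\subseteq\{0,\ldots,n-1\}$ let $W_I=\langle r_i\mid i\in I\rangle$, and let $\Psi_I:W\to W_I$ be the retraction killing the other generators, so that $\Psi_I\Psi_J=\Psi_{I\cap J}$. We write $[i,j]=\{i,\ldots,j\}$, which is empty if $i>j$. Let $w\mapsto w^*$ be the automorphism $r_i\mapsto r_{n-1-i}$ of $W$. The {\em mirror image\/} of a $W$-set $Y$ is a copy $Y^*=\{\eta^*\mid\eta\in Y\}$ with $\eta^*w^*=(\eta w)^*$.

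The automorphisms of a polytope are the permutations of its flags commuting with $W$, and they act freely. Its dualities are the permutations $\beta$ of its flags with $\beta(\Phi w)=\beta(\Phi)w^*$. We need the following criterion~\cite{GH}; see also~\cite[Theorem~4.2]{HM}.

\begin{prop}[Garza-Vargas, Hubard]\label{pip}
A transitive $W$-set $\F$ is the set of flags of an $n$-polytope if and only if no $r_i$ has a fixed point in $\F$ and
\begin{equation}\label{IP}
\Phi W_{[0,j]}\cap\Phi W_{[i,n-1]}=\Phi W_{[i,j]}
\end{equation}
for all $\Phi\in\F$ and $0\le i,j\le n-1$.
\end{prop}

(These conditions imply that $\Phi r_i\ne\Phi r_j$ for $i\ne j$, so the flag graph is simple, as required in~\cite{GH}.)

A {\em voltage assignment\/} on a $W$-set $T$, with values in a group $G$, is a function $\rho:T\times W\to G$ satisfying $\rho(t,ww')=\rho(t,w)\rho(tw,w')$. The voltages $\rho(t,w)$ with $tw=t$ form a subgroup $H_t\le G$, and $\rho(t,w)$ conjugates $H_t$ to $H_{tw}$ for every $w\in W$. There is an action
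\[(t,x)w=(tw,\,x\rho(t,w))\]
of $W$ on $T\times G$, commuting with left multiplication by $G$. If $T$ is transitive and $H_t=G$, this action is transitive, and its quotient by $G$ is $T$.

\section{Virtually free quotients of $W$}\label{free}

Call a quotient of $W_k$ {\em retractable\/} if each $\Psi_I$ induces an endomorphism of it. We use the same symbols for the generators $r_i$ and their images.

\begin{lemma}\label{cover}
Let $k\ge1$ and let $E$ be a finite $W_k$-set. Then $W_k$ acts on $E$ through a finite retractable quotient $A$ containing an element $g$ such that
\[B\cap g^{-1}Bg=1\quad\hbox{and}\quad g\notin BA_1,\]
where $B=\langle r_0,\ldots,r_{k-2}\rangle$ and $A_1=\langle r_1,\ldots,r_{k-1}\rangle$.
\end{lemma}

\pf If $k=1$, take $A=C_2$ and $g=r_0$. If $k\ge2$, let $A',B',A_1',g'$ be given by induction for the action of $W_{[0,k-2]}\cong W_{k-1}$ on $E$.

Let $Z$ be the vector space over $\mathbb F_3$ with a basis $\{e_f\}$ indexed by the right cosets $f$ of $B'$ in $A'$. Let $W_{[0,k-2]}$ permute this basis through $A'$, and let $r_{k-1}$ act as the involution $v\mapsto e_{B'}-v$. This commutes with $B'$, so $Z$ is a $W_k$-set. So is $A'$, under right multiplication, with $r_{k-1}$ acting trivially. Let $K_0$ be the kernel of $W_k$ on $E\sqcup Z\sqcup A'$, and put
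\[K=\bigcap_I\Psi_I^{-1}(K_0),\qquad A=W_k/K.\]
Then $K\le K_0$, and $A$ is finite and retractable. If $w\in W_{[0,k-2]}$ is trivial in $A'$, then so is each $\Psi_I(w)$, and hence $w\in K$. The converse is clear, so we may identify $B$ with $A'$.

Put $g=g'^{-1}r_{k-1}g'r_{k-1}$. This sends $0\in Z$ to $e_{B'}-e_{B'g'}$, where $B'g'\ne B'$. Since $B$ fixes $0$, an element of $B\cap g^{-1}Bg$ fixes this vector. It therefore fixes both cosets, so it lies in $B'\cap g'^{-1}B'g'=1$.

The subspace spanned by those $e_f$ with $f\subseteq B'A_1'$ is invariant under $A_1$, so it contains the images of $0$ under $BA_1$. It does not contain $e_{B'}-e_{B'g'}$, so $g\notin BA_1$. \eop

From now on $n\ge3$, and we write
\[a=r_{n-3},\qquad b=r_{n-2},\qquad r=r_{n-1},\qquad z=rb.\]
Let $A$ be as in Lemma~\ref{cover} with $k=n-1$, and suppose that $|A:B|\ge3$. The amalgamated product
\[\Delta=A*_B(B\times\langle r\rangle)\]
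is a quotient of $W$, and the $\Delta$-sets are the $W$-sets on which $W_{[0,n-2]}$ acts through $A$. It is virtually free and not virtually cyclic, so it is a non-elementary hyperbolic group. A finite normal subgroup of $\Delta$ fixes its Bass--Serre tree pointwise, so it lies in $B\cap g^{-1}Bg$ and is trivial.

We will use two results about such groups. The first is from~\cite[Proposition~1 and Lemma~3.8]{Ols}, and the second from~\cite[Theorem~3.5]{Wise}.

\begin{prop}[Olshanskii]\label{ols}
A non-elementary subgroup $N$ of a hyperbolic group normalises a unique maximal finite subgroup. If this is trivial, then $N$ contains an element $\gamma$ of infinite order such that any element of the ambient group conjugating a non-trivial power of $\gamma$ to a power of $\gamma$ lies in $\langle\gamma\rangle$.
\end{prop}

\begin{prop}[Wise]\label{wise}
Let $\gamma_1,\ldots,\gamma_s$ be non-trivial elements of a finitely generated free group, no two of which have conjugate non-trivial powers. There is an integer $\kappa\ge1$ such that, for any positive integers $e_1,\ldots,e_s$, there is a finite quotient in which each $\gamma_j$ has order $\kappa e_j$.
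\end{prop}

\begin{lemma}\label{asym}
Let $\hT$ be a finite $\Delta$-set, and let $t_0\in\hT$. There is an element $\delta\in W$, acting trivially on $\hT$, with the following property. For every $\ell\ge1$ there is a finite transitive $\Delta$-set $Y$, with an equivariant map $\pi:Y\to\hT$, such that
\vskip2pt
{\rm(a)} $B\times\langle r\rangle$ acts freely on $Y$;
\vskip2pt
{\rm(b)} $\delta$ acts trivially on $Y^*$;
\vskip2pt
{\rm(c)} $\delta$ fixes each point of $Y$ outside $\pi^{-1}(t_0)$, and has a cycle of length $\ell$ in $\pi^{-1}(t_0)$.
\end{lemma}

\pf Choose a free normal subgroup $M$ of finite index in $\Delta$, acting trivially on $\hT$. Let $N_0$ be the normal subgroup of $W$ consisting of those $w$ for which $w^*$ is trivial in $\Delta$. Since $z^*=r_0r_1\in W_{[0,n-2]}$ we have $z^{|A|}\in N_0$, while $z$ has infinite order in $\Delta$ because $b\notin B$. Hence the image of $N_0$ in $\Delta$ meets $M$ in an infinite normal subgroup $N$ of $\Delta$, which must be non-elementary. The maximal finite subgroup normalised by $N$ is normal in $\Delta$, so it is trivial. Take $\gamma\in N$ as in Proposition~\ref{ols}.

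Let $w_1=1,w_2,\ldots,w_s$ represent the cosets of $M$ in $\Delta$, and put $\gamma_j=w_j\gamma w_j^{-1}$. If non-trivial powers of $\gamma_i$ and $\gamma_j$ are conjugate in $M$, then $Mw_i$ meets $w_j\langle\gamma\rangle\subseteq Mw_j$, so $i=j$. Let $\kappa$ be given by Proposition~\ref{wise}, and let $\delta\in N_0$ map to $\gamma^\kappa$.

Given $\ell$, choose a normal subgroup $R$ of finite index in $M$, modulo which $\gamma_1$ has order $\kappa\ell$ and each other $\gamma_j$ has order $\kappa$. Let $Y$ be the set of right cosets of $R$ in $\Delta$, with $\pi(Rw)=t_0w$. Then (a) holds since $R$ is torsion-free, and (b) holds since $\delta\in N_0$. For $\mu\in M$ we have $R\mu w_j\delta=R\mu\gamma_j^\kappa w_j$, giving (c). \eop

\section{Alternating and classical groups}\label{groups}

To treat these groups together, we let a {\em space\/} be one of the following: a finite set; a finite vector space; or a finite vector space with a non-degenerate symplectic, unitary or quadratic form. In the last case the polar form is required to be non-degenerate. For sets, dimension means cardinality, and the only scalar is $1$. The symbol $\perp$ denotes disjoint union, direct sum or orthogonal sum, as appropriate, and $U^d$ is the sum of $d$ copies of $U$.

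Let $I(V)$ be the full isometry group of $V$ (the symmetric or general linear group in the first two cases), and let $S(V)$ be its derived group. Given a decomposition $V=V_1\perp V_2$, we regard $S(V_1)$ as a subgroup of $S(V)$ acting trivially on $V_2$.

We recall some standard facts~\cite{KL,St}. If $\dim V\ge10$ then $S(V)$ is quasisimple and is generated by two elements. Every finite simple group $G$ of large rank is the quotient of some $S(V)$ by its centre, which consists of scalars.

Let $P$ denote a hyperbolic plane, meaning just a space of dimension $2$ if there is no form. Every space has a summand $P^j$ of codimension at most $2$, and every space of dimension $j$ is isometric to a summand of $P^j$.

For $x\in S(V)$ let $\nu(x)$ be the number of points moved by $x$ if $V$ is a set. Otherwise let $\nu(x)$ be the least rank of $x-\lambda$, as $\lambda$ ranges over the algebraic closure of the field. This is a well-defined function on $G$. When $\dim V\ge10$ it is invariant under ${\rm Aut}\,G$, since automorphisms are induced by permutations, by semilinear similarities and, for linear groups, by the inverse transpose.

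A product of two involutions which are conjugate in $I(V)$ is a commutator, so it lies in $S(V)$. In particular,
\begin{equation}\label{even}
\hbox{if $U\cong P^{2j}$ then each permutation of the summands of $U^d$ lies in $S(U^d)$.}
\end{equation}

\begin{lemma}\label{overlap}
If $V=V_1\perp V_2\perp V_3$ with $\dim V_2\ge10$, then $S(V)$ is generated by $S(V_1\perp V_2)$ and $S(V_2\perp V_3)$.
\end{lemma}

\pf For sets, use the $3$-cycles containing two fixed elements of $V_2$. For linear groups, use the elementary matrices in the row and column of a fixed basis vector of $V_2$.

Otherwise take a hyperbolic pair $e,f$ in $V_2$. The group $S(V)$ is generated by the unipotent radicals of the stabilisers of $\langle e\rangle$ and $\langle f\rangle$. Modulo elements supported on $\langle e,f\rangle$, each radical is the additive group of $\langle e,f\rangle^\perp$. It is therefore generated by the corresponding radicals in the two given subgroups. \eop

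\begin{lemma}\label{comm}
Let $V=V_1\perp V_2\perp V_3$ with $\dim V_1\ge10$. If $E_2\le I(V_1)\times I(V_2)$ and $E_3\le I(V_1)\times I(V_3)$ both project onto $S(V_1)$, then $[E_2,E_3]=S(V_1)$.
\end{lemma}

\pf We have $[(x,x',1),(y,1,y')]=([x,y],1,1)$, and $S(V_1)$ is perfect. \eop

\begin{lemma}\label{seven}
If $U=P^{12j}$ with $j\ge3$, then $S(U)$ is generated by seven involutions.
\end{lemma}

\pf Write $U=J_1\perp\cdots\perp J_6$ with each $J_i\cong P^{2j}$. By (\ref{even}), five involutions in $S(U)$ generate the group of all permutations of these summands. Let $Q=J_1\perp J_2$, let $y_1,y_2$ generate $S(Q)$, and let $\tau$ be the permutation $(1,3)(2,4)$. Adjoin the two involutions $y_i^{-1}\tau y_i$.

The elements $y_i^{-1}\tau y_i\tau$ generate a subgroup of $S(Q)\times S(J_3\perp J_4)$ projecting onto $S(Q)$. Applying Lemma~\ref{comm} to this subgroup and its conjugate by $(3,5)(4,6)$, we obtain $S(Q)$. By Lemma~\ref{overlap}, the conjugates $S(J_i\perp J_{i+1})$ of $S(Q)$ generate $S(U)$. \eop

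\section{The construction}\label{constr}

Fix a symmetry type $T$ and a point $t_0\in T$. For part (a) of Theorem~\ref{main} let $\hT=T\sqcup T^*$. For part (b) let $\hT=T$, with $*$ denoting the given polarity. In both cases $*$ is a permutation of $\hT$ with $t^{**}=t$ and $(tw)^*=t^*w^*$.

We describe $W$-sets by graphs. The generator $r_i$ transposes the ends of each edge labelled $i$, and fixes all other points. Nothing will depend on $G$ until \S\ref{volt}.

\subsection{The central piece}

Put $m=\lfloor(n-1)/2\rfloor\ge1$. Take a path $x_0,x_1,\ldots,x_k$, where now $k=m+n-2$, with successive edges labelled
\[m-1,\ m-2,\ \ldots,\ 1,\ 0,\ 1,\ \ldots,\ n-2,\]
and take its mirror image $x_0^*,\ldots,x_k^*$. We form a graph $\Lambda$, and specify certain pairs, consisting of a point and a label, as {\em hubs}.
\begin{itemize}
\item If $n$ is even, $\Lambda$ is the disjoint union of the two paths. The hubs are $(x_0,m)$ and $(x_0^*,m+1)$.
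\item If $n$ is odd, we add four points $y,y^*,v,v'$, with $*$ fixing $v$ and $v'$. We add edges $yv$ and $y^*v'$ labelled $m-1$, edges $y^*v$ and $yv'$ labelled $m+1$, and edges $x_0y$ and $x_0^*y^*$ labelled $m$. The only hub is $(v,m)$.
\end{itemize}
Edges with a common end have consecutive labels, except in the square $yvy^*v'$, so $\Lambda$ is a $W$-set. It has the mirror symmetry $*$, which permutes the hubs. If $(x,i)$ is a hub then $x$ is fixed by $r_i$, and by every $r_j$ with $|i-j|\ge2$.

Now let
\[\widehat\Lambda=(\Lambda\times\{1,2,3,4\})\cup\{\infty\}.\]
The generators act on the first coordinate and fix $\infty$, except that for each hub $(x,i)$ the generator $r_i$ also transposes $\infty$ with $(x,1)$, and $(x,2)$ with $(x,3)$. The labels of hubs differ by at most $1$, so $\widehat\Lambda$ is again a $W$-set.

\subsection{The $W$-sets $X$ and $\Omega$}

Let $X_0=\mathbb Z_{48}$, with $pa=-p$ and $pb=1-p$, and with the other generators acting trivially. Apply Lemma~\ref{cover} to the action of $W_{[0,n-2]}$ on $\hT\sqcup X_0\sqcup\widehat\Lambda$, obtaining $A,B,A_1$ and $g$. The generators $r_0,\ldots,r_{n-2}$ are non-trivial in $A$, since they act non-trivially on $\Lambda$. The group $B$ fixes $0$ and $24$, and $A$ is transitive on $X_0$, so $|A:B|\ge48$.

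Let $X_1$ be the set of right cosets of $B$ in $A$, with base point $f=B$. Let $X_2$ and $X_3$ be copies of $A$. The group $W_{[0,n-2]}$ acts on these three sets by right multiplication, and for the moment $r$ acts trivially. We single out six regular orbits of $B$:
\begin{itemize}
\item the orbit $O_0$ of $fg$ in $X_1$, which is regular because $B\cap g^{-1}Bg=1$;
\item any four distinct orbits $O_1,\ldots,O_4$ in $X_2$;
\item the orbit $O_5=B$ in $X_3$.
\end{itemize}
Put $X'=X_0\sqcup X_1\sqcup X_2\sqcup X_3$ and $X=X'\sqcup\Lambda\sqcup X'^*$. Redefine $r$ so that it transposes, by $B$-equivariant bijections, the following pairs of $B$-orbits:
\[\{x_k\}\leftrightarrow\{0\},\quad \{24\}\leftrightarrow\{f\},\quad O_0\leftrightarrow O_1,\quad O_2\leftrightarrow O_5,\quad O_3\leftrightarrow O_4 .\]
Redefine $r_0$ correspondingly on their mirror images. Then $r$ still commutes with $r_0,\ldots,r_{n-3}$, and $r_0$ with $r_2,\ldots,r_{n-1}$. Thus $X$ is a $W$-set with a mirror symmetry $*$. It is connected if $n$ is odd, and has two components, transposed by $*$, if $n$ is even. Removing the edges between $O_3$ and $O_4$, and their mirror images, does not change the components.

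Take $\delta$ from Lemma~\ref{asym}, written as a word of length $L$ in the generators. Put
\[h=|X|+4|B|L+1,\qquad \ell=4h+1,\]
and take the corresponding $\Delta$-set $Y$. Let
\[\Omega=(\hT\times X)\sqcup Y\sqcup Y^*,\]
with $W$ and $*$ acting diagonally on $\hT\times X$. There is an evident map $\pi:\Omega\to\hT$ commuting with $W$ and $*$.

Choose $\xi_0\in\{t_0\}\times O_3$ and $\eta_0\in Y$ with $\pi(\eta_0)=t_0$. The four $B$-orbits containing $\xi_0,\xi_0r,\eta_0$ and $\eta_0r$ are regular and distinct. Change the action of $r$ on them so that, in terms of the old action, it transposes
\[\xi_0\alpha\leftrightarrow\eta_0r\alpha\quad\hbox{and}\quad\eta_0\alpha\leftrightarrow\xi_0r\alpha\qquad(\alpha\in B).\]
Make the mirror-image change to $r_0$. Then $\Omega$ is still a $W$-set, and $\pi$ is still equivariant. Its fibres $\Omega_t$ all have the same size $d$, since $W$ and $*$ together act transitively on $\hT$.

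\begin{lemma}\label{conn}
Let $\mathcal C\subseteq\Omega$ contain $\hT\times\{x\}$ for some point $x$ in each component of $X$. Suppose that $\xi\in\mathcal C$ implies $\xi r_i\in\mathcal C$, except possibly when $\xi=(t,x')$ and $(x',i)$ is a hub. Then $\mathcal C=\Omega$.
\end{lemma}

\pf Follow paths in $X$ which avoid the edges between $O_3$ and $O_4$ and their mirror images. Since $r_i$ fixes $x'$ for each hub $(x',i)$, the exceptional moves are not needed, and we obtain $\hT\times X\subseteq\mathcal C$. The new edges then give $\eta_0B\cup\eta_0rB\subseteq\mathcal C$. Every point of $Y$ is joined to this set by a path of unchanged edges, so $Y\subseteq\mathcal C$. The same applies to $Y^*$. \eop

Finally, fix a multiple $e$ of $4|A|$ such that $z^e$ acts trivially on $\Omega$, and hence on $\hT$.

\subsection{The voltage assignment}\label{volt}

Let $G$ be the simple quotient of $S(V)$, where $\dim V$ is large. Choose $j$ as large as possible subject to $24jd\le\dim V-10$, and put $U=P^{12j}$. Then
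\[V\cong U^d\perp U_\infty,\qquad\hbox{where}\quad 10\le\dim U_\infty<24d+10.\]
If $\dim V$ exceeds a bound depending only on the choices made above, we can arrange the following.
\begin{itemize}
\item We have $U=U^{(1)}\perp U^{(2)}\perp U^{(3)}\perp U^{(4)}$, where the first three summands are copies of $U_\infty$ and $\dim U^{(4)}\ge10$. Let $\sigma$ be the involution of $U\perp U_\infty$ which transposes $U_\infty$ with $U^{(1)}$, and $U^{(2)}$ with $U^{(3)}$. It is a product of two conjugate involutions, so $\sigma\in S(U\perp U_\infty)$.
\item There are involutions $s_2,s_3\in S(U)$ with $s_3s_2$ of order $e+1$. We let them permute $e+1$ summands $P^2$ of $U$ as reflections of a polygon, using (\ref{even}). Then $\omega=(s_3s_2)^{e/2}$ is not a scalar.
\item There are involutions $s_6,s_8,\ldots,s_{18}$ generating $S(U)$, by Lemma~\ref{seven}.
\item We have $|G|>|T|!$.
\end{itemize}
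Put $s_p=1$ for all other $p\in\{0,\ldots,24\}$, and $s_{-p}=s_p$, so that $s_p$ is defined for each $p\in X_0$.

For each $\xi\in\Omega$ take a copy $U_\xi$ of $U$, called a {\em block}. For $t\in\hT$ let $V_t$ be the sum of $U_\infty$ and the blocks $U_\xi$ with $\xi\in\Omega_t$. Define isometries $\rho(t,r_i):V_t\to V_{tr_i}$ by mapping each $U_\xi$ to $U_{\xi r_i}$, and $U_\infty$ to itself, by the identity, with two kinds of exception:
\begin{itemize}
\item for $p\in X_0$, we use $s_p$ in place of the identity when $r$ is applied to $U_{(t,p)}$, and when $r_0$ is applied to $U_{(t,p^*)}$;
\item for each hub $(x,i)$, the generator $r_i$ maps $U_{(t,x)}\perp U_\infty$ to $U_{(tr_i,x)}\perp U_\infty$ by $\sigma$.
\end{itemize}
These maps satisfy the relations of $W$. For the first exception, this holds because $s_p^2=1$, $s_p=s_{-p}$ and $s_0=s_{24}=1$, while $B$ acts on $X_0$ by $p\mapsto\pm p$. For the second, it holds because $\widehat\Lambda$ is a $W$-set.

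By numbering the points of each $\Omega_t$ we identify each $V_t$ with $V$. By (\ref{even}) we then have a voltage assignment $\rho:\hT\times W\to S(V)$.

Let $\theta_t:V_t\to V_{t^*}$ map each $U_\xi$ to $U_{\xi^*}$, and $U_\infty$ to itself, by the identity. Then $\theta_t\in S(V)$ by (\ref{even}), and
\begin{equation}\label{mirror}
\rho(t,w)\,\theta_{tw}=\theta_t\,\rho(t^*,w^*)\qquad(w\in W).
\end{equation}

We record one further property. Let $X^+=X'\cup\{x_m,\ldots,x_k\}$. The only edge leaving this subset of $X$ is $x_{m-1}x_m$, which is labelled $0$. Write
\[V_t=V_t^+\perp V_t^0\perp V_t^-,\]
where $V_t^+$ is the sum of the blocks indexed by $(\hT\times X^+)\cup Y$, $V_t^-$ is the sum of those indexed by the mirror image of this set, and $V_t^0$ is the sum of $U_\infty$ and the remaining blocks. Thus $W_{[1,n-1]}$ preserves the family $V^+$, and $W_{[0,n-2]}$ preserves the family $V^-$. Let $A^*$ be the quotient of $W_{[1,n-1]}$ corresponding to $A$ under $*$; it is also retractable.

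\begin{lemma}\label{sides}
The group $W_{[0,n-2]}$ acts through $A$ on $\hT$ and on the family of spaces $V_t^+\perp V_t^0$. The group $W_{[1,n-1]}$ acts through $A^*$ on $\hT$ and on the family $V_t^-\perp V_t^0$.
\end{lemma}

\pf The group $W_{[0,n-2]}$ permutes the blocks indexed by $\hT\times X'$ and $Y$ using identity maps, as it did before $r$ was changed. The rest of the first family consists of copies of $U_\infty$ and $U^{(1)},\ldots,U^{(4)}$, permuted by identity maps like an invariant subset of $\hT\times\widehat\Lambda$. All these actions factor through $A$. The second statement follows from (\ref{mirror}). \eop

\section{Proof of the main theorem}\label{proof}

\subsection{Generation}

\begin{prop}\label{gen}
We have $H_t=S(V)$ for all $t\in\hT$.
\end{prop}

\pf We first compute $\rho(t,z^e)\in H_t$. Since $z\in W_{[1,n-1]}$ and $|A|$ divides $e$, it acts trivially on $V_t^-\perp V_t^0$ by Lemma~\ref{sides}.

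If $p\in X_0\setminus\{0,1,24,25\}$ then $z^2$ maps $U_{(t,p)}$ to $U_{(tz^2,p)}$ by $s_ps_{p-1}$. This has order at most $2$ unless $p=3$ or $-2$. The other blocks of the family $V^+$ are permuted by $r$ and $b$ using identity maps. Hence $\rho(t,z^e)$ acts as $\omega$ on $U_{(t,3)}$, as $\omega^{-1}$ on $U_{(t,-2)}$, and trivially elsewhere.

For $p\in X_0$ and $\varepsilon=\pm5$, let $E(p,\varepsilon)$ be the group of pairs $(x,x')\in S(U)\times S(U)$ with the following property: for every $t\in\hT$, the isometry acting as $x$ on $U_{(t,p)}$, as $x'$ on $U_{(t,p+\varepsilon)}$, and trivially elsewhere, lies in $H_t$. The group $\langle a,b\rangle$ is transitive on the ordered pairs $(p,p\pm5)$, and it moves these blocks by identity maps. Since voltages conjugate the groups $H_t$ to each other, $E=E(p,\varepsilon)$ is independent of $p$ and $\varepsilon$. It contains $(\omega,\omega^{-1})$.

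If $p\in\{6,8,\ldots,18\}$ then $r$ fixes $p$ and $p+5$, so conjugation by the voltages $\rho(t,r)$ shows that $(s_p,s_{p+5})$ normalises $E$. The first projection of $E$ is therefore a non-central normal subgroup of $S(U)$, so it equals $S(U)$. Lemma~\ref{comm}, applied at the points $p,p+5$ and $p-5$, now gives $S(U_{(t,p)})\le H_t$ for all $t$ and all $p\in X_0$. By (\ref{mirror}), the same holds with $p^*$ in place of $p$. Except at hubs, voltages carry blocks to blocks, so Lemma~\ref{conn} gives
\[S(U_\xi)\le H_{\pi(\xi)}\qquad\hbox{for all }\xi\in\Omega.\]

Let $(x,i)$ be a hub. Conjugating $S(U_{(tr_i,x)})$ by $\rho(tr_i,r_i)$, we see that $H_t$ contains the conjugate of $S(U_{(t,x)})$ by $\sigma$. The supports of these last two groups overlap in $U^{(2)}\perp U^{(3)}\perp U^{(4)}$, so $S(U_{(t,x)}\perp U_\infty)\le H_t$ by Lemma~\ref{overlap}. In particular, $H_t$ contains $\sigma$, acting on this subspace.

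We may therefore cancel the factor $\sigma$ from each voltage in which it occurs. The resulting isometries still conjugate $H_t$ to $H_{tr_i}$, and they carry each $U_\xi\perp U_\infty$ onto $U_{\xi r_i}\perp U_\infty$. Each component of $X$ contains the point of a hub, so Lemma~\ref{conn} gives $S(U_\xi\perp U_\infty)\le H_t$ for all $\xi\in\Omega_t$. Since $\dim U_\infty\ge10$, these subgroups generate $S(V)$ by Lemma~\ref{overlap}. \eop

Restricting $\rho$ to $T$ and reducing it modulo scalars, we obtain a finite transitive $W$-set $\F=T\times G$. The group $G$ acts freely on $\F$ by automorphisms, with quotient $T$.

\subsection{The intersection property}

\begin{prop}\label{poly}
$\F$ is the set of flags of an $n$-polytope.
\end{prop}

\pf Regard $g$ as a point of $X_3$. Since $g\notin BA_1$, its orbit $gA_1$ under $W_{[1,n-2]}$ does not meet $O_5=B$, so $r$ fixes this orbit pointwise. Writing $\Psi=\Psi_{[0,n-2]}$, we deduce that
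\begin{equation}\label{witness}
\rho(t,w)\hbox{ maps }U_{(t,g)}\hbox{ to }U_{(tw,\,g\Psi(w))}\hbox{ by the identity}
\end{equation}
whenever $w\in W_{[0,n-2]}\cup W_{[1,n-1]}$. For $i\le n-2$ we have $gr_i\ne g$, so $r_i$ fixes no point of $\F$. By (\ref{mirror}), neither does $r_{n-1}$.

It remains to check (\ref{IP}), and we may assume that $i\ge1$ and $j\le n-2$. Let $\Phi$ lie over $t$, and suppose that $\Phi\alpha=\Phi w$ with $\alpha\in W_{[0,j]}$ and $w\in W_{[i,n-1]}$. Then $t\alpha=tw$, and $\rho(t,\alpha)$ is a scalar multiple of $\rho(t,w)$. By (\ref{witness}) the scalar is $1$, and
\[\alpha=\Psi(w)\quad\hbox{in }A.\]
The mirror image of (\ref{witness}) similarly gives
\[w=\Psi_{[1,n-1]}(\alpha)\quad\hbox{in }A^*.\]

Put $u=\Psi_{[i,j]}(\alpha)\in W_{[i,j]}$. Both $A$ and $A^*$ are retractable. Applying $\Psi_{[i,n-2]}$ to the first equation leaves its right-hand side unchanged, so $\alpha=u$ in $A$. Applying $\Psi_{[i,n-1]}$ to the second leaves its left-hand side unchanged, so $w=u$ in $A^*$.

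By Lemma~\ref{sides} we have $tu=t\alpha$. The same lemma shows that $\rho(t,u)$ agrees with $\rho(t,\alpha)$ on $V_t^+\perp V_t^0$, and with $\rho(t,w)=\rho(t,\alpha)$ on $V_t^-$. Thus $\Phi\alpha=\Phi u\in\Phi W_{[i,j]}$, and Proposition~\ref{pip} applies. \eop

\subsection{Automorphisms and dualities}

\begin{lemma}\label{support}
If $t\in\hT$ and $t\ne t_0$, then $\nu(\rho(t,\delta))<\nu(\rho(t_0,\delta))$.
\end{lemma}

\pf In forming $\Omega$ we changed the action at $4|B|$ points of $Y\sqcup Y^*$. Call a point of $Y\sqcup Y^*$ {\em exceptional\/} if, in the original action, some proper initial subword of $\delta$ (possibly empty) carries it to one of these. There are at most $4|B|L$ exceptional points. If $\eta\in Y\sqcup Y^*$ is not exceptional, then $\delta$ maps $U_\eta$ to $U_{\eta\delta}$ by the identity, where $\eta\delta$ refers to the original action.

If $t\ne t_0$, it follows from Lemma~\ref{asym} that $\rho(t,\delta)$ acts trivially on all but at most $h-1$ blocks of $V_t$, and possibly $U_\infty$. Hence
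\[\nu(\rho(t,\delta))\le h\dim U.\]

Over $t_0$ there is a cycle of $\delta$ of length $\ell$, with at least $\ell-h$ points which are not exceptional. Among these we can choose at least $(\ell-h)/3>h$, no two of them consecutive in the cycle. The sum of their blocks is mapped by $\rho(t_0,\delta)$ onto a sum of different blocks. Thus all its points are moved if $V$ is a set, and otherwise $\rho(t_0,\delta)-\lambda$ is injective on it for every $\lambda$. Hence $\nu(\rho(t_0,\delta))>h\dim U$. \eop

\noindent{\sl Proof of Theorem~\ref{main}.} Let $\Gamma$ be the automorphism group of the polytope with flag set $\F$. It acts freely on $\F$, so $|\Gamma:G|\le|T|$. Since $|G|>|T|!$, the core of $G$ in $\Gamma$ is non-trivial. As $G$ is simple, it is therefore normal in $\Gamma$.

Let $\beta\in\Gamma$. After composing $\beta$ with an element of $G$ we have $\beta(t_0,1)=(t,1)$ for some $t\in T$. Then $\beta(t_0,x)=(t,\varphi(x))$ for all $x\in G$, where $\varphi\in{\rm Aut}\,G$ is conjugation by $\beta$. Since $\beta$ commutes with $\delta$, we have
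\[\varphi(\rho(t_0,\delta))=\rho(t,\delta)\quad\hbox{in }G.\]
As $\nu$ is invariant under $\varphi$, Lemma~\ref{support} gives $t=t_0$, so $\beta=1$. Thus $\Gamma=G$, and the symmetry type is $T$.

In case (a), suppose that $\beta$ is a duality. It normalises $\Gamma=G$, so the same argument gives $\varphi(\rho(t_0,\delta))=\rho(t,\delta^*)$ for some $t\in T$ and $\varphi\in{\rm Aut}\,G$. By (\ref{mirror}), $\rho(t,\delta^*)$ is conjugate to $\rho(t^*,\delta)$. But $t^*\notin T$, so $t^*\ne t_0$, contradicting Lemma~\ref{support}. The polytope is therefore not self-dual.

In case (b), equation (\ref{mirror}) shows that $(t,x)\mapsto(t^*,x\theta_t)$ is a duality inducing the given polarity. Every other duality differs from it by an element of $G$, and so induces the same polarity.

The lower bounds on $\dim V$ used above depend only on $T$ and the polarity, not on the field or the kind of space. Since $T$ has only finitely many polarities, this gives the constant $c(T)$. \eop

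\section{Groups of bounded rank}\label{bounded}

The intersection property can force a prescribed group to be involved in the automorphism group.

\begin{prop}\label{section}
Let $H$ be a finite quotient of $W_k$, and let $n\ge2k+1$. There is a symmetry type $T$ of rank $n$ such that $H$ is a quotient of a subgroup of ${\rm Aut}\,\mathcal P$ for every polytope $\mathcal P$ of type $T$.
\end{prop}

\pf Let $I=[0,k-1]$ and $J=[k+1,2k]$, so that $W_I$ and $W_J$ commute, and let $\chi:W_I\to H$ be an epimorphism. Take $T=H$. For $i\in I$, let $r_i$ act by right multiplication by $\chi(r_i)$, and let $r_{k+1+i}$ act by left multiplication by $\chi(r_i)$. Let the other generators act trivially. This is an action of $W$, in which both $W_I$ and $W_J$ are transitive.

Let $\Phi$ be a flag of $\mathcal P$ lying over $1\in T$, and let $G_0$ be the stabiliser in ${\rm Aut}\,\mathcal P$ of the orbit $\Phi W_IW_J$. For $\beta\in G_0$ write $\beta(\Phi)=\Phi w_1w_2$ with $w_1\in W_I$ and $w_2\in W_J$, and map $\beta$ to $\chi(w_1)$.

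If $\Phi w_1w_2=\Phi w_1'w_2'$, then $\Phi w_1w_1'^{-1}=\Phi w_2'w_2^{-1}$ lies in $\Phi W_I\cap\Phi W_J$, which is $\{\Phi\}$ by (\ref{IP}). Hence $w_1w_1'^{-1}$ fixes $1\in T$, so $\chi(w_1)=\chi(w_1')$. The map is therefore well-defined, and it is a homomorphism because $W_I$ and $W_J$ commute. It is onto, since for each $w_1$ there is some $w_2$ such that $w_1w_2$ fixes $1\in T$, and then $\Phi w_1w_2$ is the image of $\Phi$ under an automorphism. \eop

\noindent{\sl Proof of Theorem~\ref{iff}.} Theorem~\ref{main} shows that (b) implies (a).

Conversely, suppose that infinitely many members of $\mathbb S$ have rank at most $c$. They all embed in groups $GL_D(q)$ for some fixed $D$ and various $q$. Given $q$, choose $p\in\{3,5\}$ not dividing $q$. A $p$-subgroup of $GL_D(q)$ is monomial over the algebraic closure, so each of its sections is generated by at most $D+\log_2D!$ elements. The alternating group $A_s$ contains an elementary abelian $p$-group of rank at least $\lfloor s/5\rfloor$, so if $s$ is large enough it is not a section of any $GL_D(q)$.

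For $s\ge9$ the group $A_s$ is generated by three involutions, two of which commute~\cite[Theorem~1.1]{Jones}, so it is a quotient of $W_3$. Proposition~\ref{section}, with $k=3$, now gives a symmetry type of rank $n$ admitting none of these infinitely many groups. Thus (a) fails. \eop

Taking $k=3$ also shows that for $n\ge7$ there are symmetry types not realised by any polytope with a soluble automorphism group. Taking $k=2$, with $H$ dihedral of order $2p$ for a large prime $p$, excludes $A_{p-1}$, so $c(T)$ is unbounded in each rank $n\ge5$. We do not know which families of simple groups satisfy condition (a) of Theorem~\ref{iff} when $3\le n\le6$, beyond those satisfying (b).

\end{document}
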